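\documentclass[aps,prl,onecolumn,showpacs,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Thorough Maximal Mixing of Any Number of Majorana Neutrino Doublets:\\
the ${\rm K}^0$ Analogy with Optimal Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lipmanov inferred thorough maximal mixing of two Majorana neutrino doublets
from an analogy with neutral kaons, for a CP-invariant mass matrix of special
form. For general pseudo-Dirac mass matrices this mixing has been obtained in
perturbation theory, which does not cover doublets whose first-order
splitting is suppressed. We prove it to all orders, for any number of
generations, with arbitrary phases and arbitrary Majorana terms of norm
$\epsilon$. A Majorana state of mass $m$ has mean lepton charge at most
$\epsilon/m$. If the Dirac masses have a gap $g>\pi\epsilon$, every vacuum
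oscillation amplitude differs from its maximal mixing form by at most
$-\ln(1-\pi\epsilon/g)$, at all baselines and however small the splittings
are. The first bound and the constant $\pi$ in the second are optimal. We also
extend the product rule of the $2+2$ models to an inequality valid for any
number of doublets.
\end{abstract}

\pacs{14.60.St, 14.60.Pq, 11.30.Fs}

\keywords{Neutrino--kaon analogy; pseudo-Dirac neutrinos; maximal mixing}

\maketitle

In ref.~\cite{lipmanov} Lipmanov applied Pontecorvo's analogy between
neutrinos and neutral kaons~\cite{pontecorvo} to two Dirac neutrinos. A lepton
charge is respected by the weak interactions and broken by the masses. Each
Dirac neutrino then becomes a doublet of Majorana states, and each flavor
contains the two members of a doublet with equal weights. This is ``thorough
maximal doublet mixing''. The argument uses CP invariance and a charge
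violating mass term which is diagonal in the generations and symmetric between
neutrino and antineutrino. The four-neutrino spectrum of ref.~\cite{lipmanov}
was later excluded~\cite{maltoni}, but its mixing pattern underlies the
present searches for pseudo-Dirac neutrinos~\cite{pseudo,beacom,recent,bbn}.

For a general mass matrix, Kobayashi and Lim~\cite{kl} derived the pattern to
lowest order in the Majorana terms, and de Gouv\^ea, Huang and
Jenkins~\cite{ghj} gave the first-order corrections. Such expansions determine
the eigenstates of a doublet when its first-order splitting dominates the
neglected terms. This need not be so: off-diagonal Majorana masses split the
doublets only at third order~\cite{muonium}. Anamiati, Fonseca and
Hirsch~\cite{afh} stressed that splittings and mixing angles are independent,
and found mixing matrices that hide a splitting completely. Recent analyses
either assume maximal mixing~\cite{recent} or justify it in the absence of
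cancellations~\cite{bbn}. We know of no bound on the error. Below we give such
bounds, show that no cancellation can spoil them, and prove that their
constants cannot be lowered.

Consider first one generation. The two left-handed states $\nu$ and
$\tilde\nu$ have charges $+1$ and $-1$, a Dirac mass $d>0$, and complex
Majorana masses $a$ and $b$. For kaons, CPT makes the diagonal elements of the
Hamiltonian equal. Here the two states are not CPT images of each other, and
the diagonal elements of $M^\dagger M$ differ by $|a|^2-|b|^2$. The
off-diagonal element $d(a^*+b)$ may be arbitrarily small. Nevertheless,
whenever it is nonzero the mixing angle obeys
\begin{equation}
  \label{eq:one}
  |\cot2\theta|=\frac{\bigl||a|^2-|b|^2\bigr|}{2d\,|a^*+b|}
  \le\frac{|a|+|b|}{2d},
\end{equation}
by the triangle inequality. The detuning vanishes together with the splitting.
The reason is the symmetry $M^T=M$, which takes over the role of CPT.

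In the realistic case there are $n$ states $|j\rangle$ of charge $+1$ and $n$
states $|\tilde\jmath\rangle$ of charge $-1$. With the Dirac term
diagonalized, the general mass matrix is
\begin{equation}
  \label{eq:mass}
  M=\begin{pmatrix}M_+&D\\ D^T&M_-\end{pmatrix},\qquad
  D={\rm diag}(d_1,\dots,d_n),\qquad
  \epsilon=\max(\|M_+\|,\|M_-\|).
\end{equation}
Here $0\le d_1\le\dots\le d_n$, the matrices $M_\pm$ are complex symmetric,
and $\|\cdot\|$ is the operator norm. The flavor states are any orthonormal
states of definite charge. In the usual pseudo-Dirac scheme $\nu_e$, $\nu_\mu$
and $\nu_\tau$ all have charge $+1$, while in ref.~\cite{lipmanov} $\nu_\tau$
has charge $-1$. Relativistic propagation in vacuum is given by
$S(t)=\exp(-iM^\dagger Mt)$, with $t=L/2E$ for distance $L$ and energy $E$.

A Majorana state of mass $m>0$ is a unit vector $v$ with $Mv=mv^*$. If the
mass is nondegenerate, $v$ is the eigenvector of $M^\dagger M$ up to a phase.
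Write $v=(x,y)$, so that the mean lepton charge is $q=\|x\|^2-\|y\|^2$. For
one generation $|q|=|\cos2\theta|$. Multiply $M_+x+Dy=mx^*$ by $x^T$, multiply
$D^Tx+M_-y=my^*$ by $y^T$, and subtract. The Dirac term cancels, which gives
\begin{equation}
  \label{eq:charge}
  m\,q=x^TM_+x-y^TM_-y,\qquad\text{hence}\qquad |q|\le\epsilon/m .
\end{equation}
No assumption on $D$ or on the level spacings was used. Equality holds for one
generation with $a=-b=\epsilon$, and split doublets approach it as $b\to-a$.
Suppose that all masses are positive and distinct. After averaging over $t$,
the probability of finding charge $-1$ in an initial state $\psi$ is
$\sum_k|\langle v_k|\psi\rangle|^2(1-q_k)/2$. Therefore
\begin{equation}
  \label{eq:half}
  \Bigl|\,\overline W(\psi\to\text{charge}\,{-1})-\frac12\Bigr|
  \le\frac{\epsilon}{2m_{\min}} .
\end{equation}
Since $\psi$ is arbitrary, matter effects in the source do not affect this
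result.

Thorough mixing is a stronger property than Eq.~(\ref{eq:charge}), because it
concerns each flavor and each doublet separately. To state it, assume
\begin{equation}
  \label{eq:eta}
  g\equiv\min(2d_1,\;d_2-d_1,\;\dots,\;d_n-d_{n-1})>\pi\epsilon,
  \qquad\text{and put}\qquad
  \eta=-\ln\Bigl(1-\frac{\pi\epsilon}{g}\Bigr).
\end{equation}
Our main result is the following. {\em The masses form $n$ doublets
$m_j,m_j'\in[d_j-\epsilon,d_j+\epsilon]$. After a rephasing
$|j\rangle\to e^{i\gamma_j}|j\rangle$,
$|\tilde\jmath\rangle\to e^{-i\gamma_j}|\tilde\jmath\rangle$, which leaves $D$
unchanged, there is a unitary matrix $R$ such that
\begin{equation}
  \label{eq:normal}
  R^TMR=\hat M\equiv\bigoplus_{j=1}^n\frac12
  \begin{pmatrix}m_j-m_j'&m_j+m_j'\\ m_j+m_j'&m_j-m_j'\end{pmatrix},
  \qquad \|R-1\|\le\frac\eta2,
\end{equation}
where the $j$th block acts on $|j\rangle,|\tilde\jmath\rangle$. The evolution
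$\hat S(t)=\exp(-i\hat M^\dagger\hat Mt)$ satisfies}
\begin{equation}
  \label{eq:main}
  \|S(t)-\hat S(t)\|\le\eta\qquad\text{\em for all }t .
\end{equation}
The matrix $\hat M$ is real, diagonal in the generations, and symmetric under
$|j\rangle\leftrightarrow|\tilde\jmath\rangle$. It thus has all the properties
assumed in ref.~\cite{lipmanov}, and it has exactly the masses of $M$.

For the proof we use the standard real form of the problem~\cite{hj}. Regard
$\mathbb C^{2n}$ as a real space with scalar product ${\rm Re}\,u^\dagger v$,
and define $Kv=(Mv)^*$. The operator $K$ is real-linear, and it is symmetric
because $M^T=M$. It anticommutes with multiplication by $i$, and
$K^2=M^\dagger M$. Its eigenvalues are therefore the masses taken with both
signs, and the eigenvectors with positive eigenvalue are the Majorana states.
Write $K=K_D+K_V$ for the Dirac and the charge violating parts, so that
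$\|K_V\|=\epsilon$. The eigenspace of $K_D$ with eigenvalue $d_j$ is the real
plane
\begin{equation}
  \label{eq:plane}
  \{\,z|j\rangle+z^*|\tilde\jmath\rangle:\ z\in\mathbb C\,\},
\end{equation}
and the eigenspace with eigenvalue $-d_j$ is $i$ times this plane. Any
orthonormal basis of (\ref{eq:plane}) has $z=e^{i\gamma_j}/\sqrt2$ and
$z'=\pm iz$ for some $\gamma_j$. After the rephasing, and up to a sign, it is
\begin{equation}
  \label{eq:basis}
  \frac{|j\rangle+|\tilde\jmath\rangle}{\sqrt2},\qquad
  i\,\frac{|j\rangle-|\tilde\jmath\rangle}{\sqrt2}.
\end{equation}
So every orthonormal basis of the plane is maximally mixed. It is enough to
follow the plane as a whole, and the splitting inside it will never appear in
a denominator.

Let $K_s=K_D+sK_V$ with $0\le s\le1$. By Weyl's inequality~\cite{hj}, $K_s$
has two eigenvalues within $s\epsilon$ of each $\lambda\in\{\pm d_j\}$. These
pairs stay apart, since $2\epsilon<g$. Their orthogonal projectors
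$\Pi_\lambda(s)$ are thus smooth in $s$. Following Kato~\cite{kato}, define
\begin{equation}
  \label{eq:kato}
  G=\sum_\lambda\dot\Pi_\lambda\Pi_\lambda,\qquad
  \dot R_s=GR_s,\qquad R_0=1,
\end{equation}
where the dot means $d/ds$. Differentiating $\Pi_\lambda^2=\Pi_\lambda$ and
$\sum_\lambda\Pi_\lambda=1$ shows that $G$ is antisymmetric, that
$\Pi_\lambda G\Pi_\lambda=0$, and that $\dot\Pi_\lambda=[G,\Pi_\lambda]$.
Hence $R_s$ is orthogonal and $\Pi_\lambda(s)=R_s\Pi_\lambda(0)R_s^{-1}$.
Conjugation by $i$ exchanges $\Pi_\lambda$ with $\Pi_{-\lambda}$, so $G$
commutes with $i$. It follows that $R\equiv R_1$ is a complex unitary matrix.

Now $R^{-1}$ maps the two Majorana states of the $j$th doublet to an
orthonormal basis of (\ref{eq:plane}), that is, to the
vectors~(\ref{eq:basis}). Since $R^{-1}KRv=(R^TMRv)^*$, these vectors are the
Majorana states of $R^TMR$, with masses $m_j$ and $m_j'$. This is the equality
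$R^TMR=\hat M$.

It remains to bound $G$. Differentiating $[K_s,\Pi_\lambda]=0$ and using the
Jacobi identity, we find that $B=K_V+[K_s,G]$ commutes with every
$\Pi_\lambda$. Put $\Lambda=\sum_\lambda\lambda\,\Pi_\lambda(s)$. Then
$\|K_s-\Lambda\|\le s\epsilon$ and
\begin{equation}
  \label{eq:comm}
  [\Lambda,G]=B-K_V-[K_s-\Lambda,G].
\end{equation}
We use a theorem of Sz.-Nagy~\cite{nagy}: among integrable functions $f$ with
$\int f(u)e^{i\omega u}du=1/\omega$ for all $|\omega|\ge1$, the infimum of
$\int|f|\,du$ is $\pi/2$. The odd part of such an $f$ has the same property
and no larger norm, so we take $f$ odd. On the complexification of our real
space consider the map~\cite{bdm}
\begin{equation}
  \label{eq:map}
  X\mapsto\int f(u)\,e^{iu\Lambda/g}\,X\,e^{-iu\Lambda/g}\,du ,
\end{equation}
whose norm is at most $\int|f|\,du$. It multiplies the block
$\Pi_\lambda X\Pi_{\lambda'}$ by $g/(\lambda-\lambda')$ if
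$\lambda\ne\lambda'$, and by zero if $\lambda=\lambda'$. It therefore sends
$[\Lambda,G]$ to $gG$ and $B$ to zero. Applying it to Eq.~(\ref{eq:comm}) and
taking the infimum over $f$, we get
$g\|G\|\le\frac\pi2(\epsilon+2s\epsilon\|G\|)$. Thus
\begin{equation}
  \label{eq:integral}
  \|R-1\|\le\int_0^1\|G\|\,ds
  \le\int_0^1\frac{\pi\epsilon\,ds}{2(g-\pi s\epsilon)}=\frac\eta2 .
\end{equation}
(Integration along such a path was used for a single spectral subspace in
ref.~\cite{ms}.) Finally, $\hat S=R^\dagger SR$ gives
$\|S-\hat S\|=\|[R-1,S]\|\le\eta$. This proves Eqs.~(\ref{eq:normal})
and~(\ref{eq:main}).

Two extensions follow from the same proof. Some fields may have no Dirac
partner, as with three flavors and two right-handed neutrinos. One then adds
the value $\lambda=0$ and replaces $2d_1$ by $d_1$ in $g$, and $\hat M$
acquires a separate block of norm at most $\epsilon$ on those fields. In
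matter with potential $V(x)$ we have $\|R^\dagger VR-V\|\le\eta\|V\|$. By
Duhamel's formula, the evolutions for $M$ and $\hat M$ in the same potential
then differ by at most $\eta\,(1+\int\|V\|\,dx)$.

For small $\epsilon$ the bound (\ref{eq:main}) is $\pi\epsilon/g$, and {\em no
constant smaller than $\pi$ holds for all $n$}. To see this, take
$d_j=(N+j)g$ with any integer $N\ge0$. Take $M_+=M_-=Y$, where $Y$ is real
symmetric and $Y_{jk}=0$ for even $j-k$. On the states
$|j\rangle\pm|\tilde\jmath\rangle$ the mass matrix acts as $\pm(D\pm Y)$. The
matrix $Z={\rm diag}((-1)^{N+j})$ satisfies $Z(D+Y)Z=D-Y$. All doublets are
therefore exactly degenerate, and $\hat S$ conserves the charge. The charge
reversing block of the true $S$ is $(T-ZTZ)/2$, where $T=\exp[-i(D+Y)^2t]$.

To first order in $Y$, the eigenvalues of $D+Y$ are the $d_j$, and its
eigenvectors are the columns of $1+X$, with $X_{jk}=Y_{jk}/(d_k-d_j)$ and
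$X_{jj}=0$. At $t=\pi/g^2$ we have $\exp(-iD^2t)=Z$. Since $ZX=-XZ$, this
gives $T=Z+2XZ+O(Y^2)$, and so
\begin{equation}
  \label{eq:lower}
  \|S(\pi/g^2)-\hat S(\pi/g^2)\|\ge2\|X\|-O(\epsilon^2)
\end{equation}
at fixed $n$ and $N$. A single pair of entries $Y_{12}=Y_{21}=\epsilon$
already gives $2\epsilon/g$ for every $n\ge2$. Next choose
\begin{equation}
  \label{eq:toeplitz}
  Y_{jk}=\kappa\,\frac{2\sin[\pi(j-k)/2]}{\pi(j-k)}\qquad(j\ne k).
\end{equation}
This is the Toeplitz matrix of the square wave $\kappa\,{\rm sgn}\cos u$, the
extremal function of Bohr's inequality~\cite{nagy}. Up to a phase, $gX$ is the
Toeplitz matrix of its primitive, a triangular wave of amplitude
$\pi\kappa/2$. The norm of an $n\times n$ Toeplitz matrix is at most the
maximum modulus of its function, and tends to it as
$n\to\infty$~\cite{toeplitz}. Hence $\epsilon\le\kappa$ while
$2\|X\|\to\pi\kappa/g$. Letting first $\kappa\to0$ and then $n\to\infty$
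proves the claim. As $N$ is arbitrary, the gap in Eq.~(\ref{eq:eta}) also
cannot be replaced by the smallest mass.

We turn to the oscillations. Let $U^*_{\alpha j}$ be the components of
$\nu_\alpha$ along $|j\rangle$ or $|\tilde\jmath\rangle$, according to its
charge. Put $\Phi_j=(m_j^2+m_j'^2)t/2$ and $\Delta_j=(m_j^2-m_j'^2)t/2$. By
Eq.~(\ref{eq:main}), the amplitude for $\nu_\alpha\to\nu_\beta$ is within
$\eta$ of
\begin{equation}
  \label{eq:amp}
  \hat A_{\alpha\beta}=\sum_jU_{\beta j}U^*_{\alpha j}\,e^{-i\Phi_j}\times
  \begin{cases}\cos\Delta_j&\text{for equal charges,}\\
  -i\sin\Delta_j&\text{for opposite charges.}\end{cases}
\end{equation}
For equal charges the phases $\gamma_j$ cancel, and $U$ is the mixing matrix
of the pure Dirac theory. For $n=2$ and real $U$, Eq.~(\ref{eq:amp}) gives the
probabilities of ref.~\cite{lipmanov}. For $n=3$ and equal charges it is the
formula of ref.~\cite{kl}. The masses in it must be the exact ones, since an
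error in a mass produces a phase error that grows with $L$.

An example shows what is gained over the expansions. Take $n=3$ and $M_+=0$.
Let $M_-$ have zero diagonal and all other entries equal to $\kappa>0$, so
that $\epsilon=2\kappa$. The first-order splittings vanish, and the
eigenstates of ref.~\cite{kl} are undefined. With $p_j=\xi^2-d_j^2$,
\begin{equation}
  \label{eq:det}
  \det(\xi-M)=p_1p_2p_3-\kappa^2\xi^2(p_1+p_2+p_3)-2\kappa^3\xi^3 .
\end{equation}
The odd term prevents $\xi$ and $-\xi$ from both being roots. Every doublet is
therefore split, and at leading order
\begin{equation}
  \label{eq:cubic}
  |m_j^2-m_j'^2|\simeq\frac{4\kappa^3d_j^3}{\prod_{k\ne j}|d_j^2-d_k^2|}.
\end{equation}
For $d_j=0.005,\ 0.01,\ 0.05$~eV and $\kappa=10^{-6}$~eV, the second doublet
is split by $2\times10^{-17}$~eV$^2$, in the range of neutrino
telescopes~\cite{beacom}. The term $M_-^\dagger M_-$, dropped at first order,
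has diagonal elements $10^5$ times larger. A detuning of that size would
remove the oscillation. Yet Eq.~(\ref{eq:amp}) holds at all distances to
within $1.3\times10^{-3}$.

The averaged flavor composition is more accurate still. Split
$R^\dagger|\nu_\alpha\rangle$ into a part with the charge of $\nu_\alpha$,
with components $c_{\alpha j}$, and a part of opposite charge, with components
$h_{\alpha j}$. Then $\|c_\alpha\|\le1$ and $\|h_\alpha\|\le\eta/2$. By
Eq.~(\ref{eq:basis}), the exact mixing elements of $\nu_\alpha$ with the
members of the $j$th doublet have moduli
\begin{equation}
  \label{eq:elements}
  |c_{\alpha j}\pm h_{\alpha j}|/\sqrt2 .
\end{equation}
The weight of $\nu_\alpha$ in that doublet is
$w_{\alpha j}=|c_{\alpha j}|^2+|h_{\alpha j}|^2$. For distinct masses the
averaged probability is
\[
  \overline W_{\alpha\beta}=\frac12\sum_jw_{\alpha j}w_{\beta j}
  +2\sum_j{\rm Re}(c^*_{\alpha j}h_{\alpha j})\,
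          {\rm Re}(c^*_{\beta j}h_{\beta j}).
\]
The Cauchy--Schwarz inequality gives
$\sum_j|c_{\alpha j}h_{\alpha j}|\le\eta/2$, and hence
\begin{equation}
  \label{eq:average}
  \Bigl|\,\overline W_{\alpha\beta}
  -\frac12\sum_jw_{\alpha j}w_{\beta j}\Bigr|\le\frac{\eta^2}{2}.
\end{equation}
Moreover, the two moduli (\ref{eq:elements}) differ by at most $\eta/\sqrt2$.
A blind spot of ref.~\cite{afh} removes $\nu_\mu$ from one member of the third
doublet. If the other member keeps the weight $1/2$, this is impossible for
$\eta<1$, and so it requires $\epsilon>0.2\,g$.

We return last to the charge assignment of ref.~\cite{lipmanov}, with
$\nu_\tau$ opposite to $\nu_e$ and $\nu_\mu$, and ask whether more doublets
can save it. For four neutrinos the obstacle is the sum rule for the sterile
fractions~\cite{peres}, or the equivalent product rule. Both hold only at
zeroth order in the small mixing angles~\cite{psw}. Let $\psi_\alpha(t)$ be
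the part of $S(t)|\nu_\alpha\rangle$ with charge $-1$, for $\alpha=e,\mu$. Its
squared norm is $F_\alpha=W_{\alpha\tau}+W_{\alpha s}$, where $W_{\alpha s}$
is summed over all sterile states of charge $-1$. For $M=\hat M$ the components
of $\psi_\alpha(t)$ have moduli $|U_{\alpha j}\sin\Delta_j(t)|$. Exchanging
the two sines and applying the Cauchy--Schwarz inequality, we obtain for any
$t_1,t_2$
\begin{equation}
  \label{eq:swap}
  |\langle\psi_\mu(t_1)|\psi_e(t_2)\rangle|
  \le\sum_j|U_{ej}\sin\Delta_j(t_1)|\,|U_{\mu j}\sin\Delta_j(t_2)|
  \le\sqrt{F_e(t_1)F_\mu(t_2)} .
\end{equation}
For a general $M$ obeying (\ref{eq:eta}), each $\psi$ has norm at most 1 and
changes by at most $\eta$. The first and the last expression in
(\ref{eq:swap}) then change by at most $2\eta$ each. Separating the $\nu_\tau$
term of the scalar product from the sterile terms gives
\begin{equation}
  \label{eq:rule}
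  \sqrt{W_{\mu\tau}(t_1)W_{e\tau}(t_2)}\le
  \sqrt{W_{\mu s}(t_1)W_{es}(t_2)}+\sqrt{F_e(t_1)F_\mu(t_2)}+4\eta .
\end{equation}
For exact thorough mixing the last term is absent, and no condition on the
masses is needed. Equality then holds in the model of ref.~\cite{lipmanov}
when its $\nu_e$--$\nu_\mu$ mixing angle vanishes and $F_e(t_1)=0$.

Compare this with three-flavor vacuum oscillations for $\theta_{12}=33.7^\circ$,
$\theta_{13}=8.6^\circ$, $41^\circ\le\theta_{23}\le50^\circ$~\cite{nufit} and
any CP phase. At the first atmospheric maximum $t_1$ they have
$W_{\mu\tau}>0.9$ and $W_{ee}>0.9$. A model sharing these two properties has
$W_{\mu s}(t_1)<0.1$ and $F_e(t_1)<0.1$. For exact thorough mixing,
Eq.~(\ref{eq:rule}) then requires
\begin{equation}
  \label{eq:simple}
  3\sqrt{W_{e\tau}}\le1+\sqrt{W_{es}}\qquad\text{at every baseline.}
\end{equation}
Near the first solar maximum the three-flavor $W_{e\tau}$ reaches at least
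$\cos^2\theta_{13}(\sin2\theta_{12}\sin\theta_{23}
-\cos2\theta_{12}\cos\theta_{23}\sin\theta_{13})^2>0.3$. By
Eq.~(\ref{eq:simple}) this would need $W_{es}>0.4$, whereas the three-flavor
value is zero.

Our conclusions are as follows: 1).~Maximal doublet mixing follows from the
symmetry of the mass matrix and the smallness of its charge violating part. It
needs neither CP invariance, nor exchange symmetry, nor alignment of the
generations; 2).~A Majorana state has mean charge at most $\epsilon/m$, and
this bound is attained. In the usual pseudo-Dirac scheme, fully averaged
oscillations therefore make half of any flux sterile, to within
$\epsilon/2m_{\min}$; 3).~With the exact masses inserted, the amplitudes of
refs.~\cite{lipmanov,kl} are correct to within $-\ln(1-\pi\epsilon/g)$ at all
baselines. The best leading constant is $\pi$ for unrestricted $n$, and lies
between 2 and $\pi$ for each $n\ge2$; 4).~Averaged probabilities are fixed by
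the doublet weights up to $\eta^2/2$, and the mixing angles cannot hide the
splitting of the third doublet when $\epsilon\le0.2\,g$; 5).~If $\nu_\tau$ has
the opposite charge, no number of thoroughly mixed doublets reproduces the
three-flavor vacuum probabilities, whatever the masses and phases.

The kaon analogy thus holds far beyond the mass matrices for which it was
proposed. Two limitations should be kept in mind. Our bound in matter grows
with the column density, so for the Sun it is useful only at very small
$\eta$. Also, conclusion 5) is a comparison with the three-flavor formulas and
not a fit to data, since $W_{e\tau}$ has not been measured directly at the
solar maximum.

\end{document}
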